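\documentclass[preprint,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\biboptions{numbers,sort&compress}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}

\title{A class of rotating charged and Taub--NUT scalar metrics with arbitrary axis exponents via Wiener--Hopf factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charged black holes with a $\theta$-dependent scalar field are singular on their symmetry axis. In the known families the singular lines carry scalar charge but no Levi-Civita mass. We solve the black hole boundary value problem of Einstein--Maxwell-scalar theory with an arbitrary positive Levi-Civita exponent and an arbitrary scalar charge on each half-axis. For every angular momentum and every electric and magnetic charge there is a unique solution. It has a regular horizon and no ring singularities or closed timelike curves. We obtain its Ernst potentials on the horizon, which determine the whole exterior, and its area exactly, from the Wiener--Hopf factors of one scalar function. An Ehlers transformation of the static members gives a class of charged Taub--NUT-scalar metrics that contains the known one. Finally, we identify the members that reach zero temperature at finite area.
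\end{abstract}

\end{frontmatter}

\section{Introduction}\label{intro}

A free massless scalar field tends to turn a black hole into a naked singularity, as it does in the Fisher--Janis--Newman--Winicour (FJNW) metric \cite{FJNW}. The horizon can survive if the sources of the field lie elsewhere. Mazharimousavi \cite{Maz} gave a simple example, in which the field $\psi=\sqrt{2\sigma}\ln\tan(\theta/2)$ is produced by two singular half-lines attached to the poles of a Schwarzschild horizon.

The Ernst formalism \cite{Ernst} remains valid in the presence of such a field \cite{EG,Astorino}. Tavakoli Kachi, Mirza and Sadeghi \cite{TMS} used it to give this black hole electromagnetic and NUT charges. Barrientos, Charmousis, Cisterna and Hassaine \cite{BCCH} found the Kerr--Newman--NUT version. Free scalar fields have also been added to accelerating black holes \cite{SDL} and to black holes in a Bertotti--Robinson field \cite{Delice}. NUT metrics with a radial scalar field are studied in \cite{Bak}.

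The black holes of \cite{Maz,TMS,BCCH,SDL,Delice} share a restriction. Each is a known electrovacuum black hole in which, by the theorem of Eri\c{s} and G\"urses \cite{EG}, only the conformal factor of the meridian plane has been changed. If the axial Killing vector has squared norm of order $\rho^{2\delta}$ near the axis, where $\rho$ is the Weyl radius, then all of them have $\delta=1$. On a singular axis nothing requires this value. The exponent $\delta$ measures the Levi-Civita mass of the line, which is independent of its scalar charge.

Static neutral metrics with any $\delta$ are elementary Weyl solutions, and inversion of the Ernst potential gives rotating and charged metrics with the single value $\delta=-1$ \cite{KLC}. Rotation can be added to general Weyl metrics by generating techniques \cite{QM}, but these do not by themselves exclude ring singularities or closed timelike curves. We shall also see that, for positive exponents other than $1$, the electric Harrison transformation always produces a singular surface outside the horizon.

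In this work we treat all exponents $\delta_\pm>0$ on the two half-axes, with arbitrary angular momentum $J$ and complex charge $q$, as a boundary value problem. Our main result is its exact solution on the horizon $|z|<\kappa$. The nonlinear problem reduces to the factorization of the function
\[
1+\frac{4|q|^2+8iJ}{[2(\kappa-w)]^{\delta_+}\,[2(\kappa+w)]^{\delta_-}} .
\]
The Ernst potentials are given in Eq.~\eqref{main} and the horizon area in Eq.~\eqref{area}. For $\delta_\pm=1$ the function is rational and we recover the known metrics.

For existence and uniqueness we follow Weinstein's method of harmonic maps with prescribed singularities \cite{Wein}. The idea of integrating the linear system of the Ernst equations \cite{lin} along the boundary is due to Varzugin, Neugebauer and Meinel \cite{NM}, who used it for a regular axis. The new step is to carry it out along singular lines. Matrix Wiener--Hopf factorization is an established way to obtain a metric from given monodromy data \cite{CC}; here a scalar factorization determines the data themselves.

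In Sec.~\ref{bvp} we formulate the problem and prove that it has one solution. Sec.~\ref{WH} derives the exact potentials. In Sec.~\ref{NUT} we add the NUT parameter and locate the singularities. Sec.~\ref{thermo} treats the area and the extremal limit, and Sec.~\ref{concl} contains our conclusions.

\section{A rotating charged metric with a $\theta$-dependent scalar field and arbitrary axis exponents}\label{bvp}

We use the action ($G=c=1$)
\begin{equation}
I=\int d^4x\sqrt{-g}\,\big(\mathcal R-F_{\mu\nu}F^{\mu\nu}-\partial_\mu\psi\,\partial^\mu\psi\big)
\end{equation}
and write the stationary axisymmetric fields as
\begin{equation}\label{metric}
ds^2=X(d\phi-\omega\,dt)^2+X^{-1}\big[e^{2\gamma}(d\rho^2+dz^2)-\rho^2dt^2\big],\qquad A=A_t\,dt+A_\phi\,d\phi .
\end{equation}
Below, $\nabla$ and $\Delta$ refer to flat $\mathbb R^3$ with cylindrical coordinates $(\rho,\phi,z)$, and $*d\rho=dz$, $*dz=-d\rho$. The Ernst potentials of $\partial_\phi$ are $\Phi$, with $\Re\Phi=A_\phi$, and $E=X+|\Phi|^2+iY$. The field equations are \cite{Ernst,EG}
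\begin{equation}\label{ernst}
X\Delta E=(\nabla E-2\bar\Phi\nabla\Phi)\cdot\nabla E,\qquad
X\Delta\Phi=(\nabla E-2\bar\Phi\nabla\Phi)\cdot\nabla\Phi,\qquad \Delta\psi=0 .
\end{equation}
Following \cite{Mazur}, we collect the potentials in a positive Hermitian matrix,
\begin{equation}\label{M}
M=\frac{\eta\,p\,p^\dagger\eta}{X}-\eta,\qquad
p=\begin{pmatrix}E\\ \sqrt2\,\Phi\\1\end{pmatrix},\qquad
\eta=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix},\qquad P=M^{-1}dM .
\end{equation}
Note that $p^\dagger\eta p=2X$. The two Ernst equations become $d(\rho*\!P)=0$. They say that $M$ is a harmonic map into the complex hyperbolic plane, whose metric is
\begin{equation}\label{target}
\tr P^2=2\,\frac{dX^2+\tau^2}{X^2}+8\,\frac{|d\Phi|^2}{X},\qquad \tau=dY-2\Im(\bar\Phi\,d\Phi).
\end{equation}
With $S_{ij}=\frac14\tr P_iP_j+\partial_i\psi\,\partial_j\psi$, the remaining functions follow from
\begin{equation}\label{quad}
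d\omega=\frac{\rho}{X^2}*\!\tau,\quad
dA_t+\omega\,dA_\phi=-\frac{\rho}{X}*\!d\Im\Phi,\quad
\gamma_\rho=\frac\rho2(S_{\rho\rho}-S_{zz}),\quad \gamma_z=\rho S_{\rho z}.
\end{equation}
We write $\dist$ for the distance of the metric \eqref{target}, and $|v|_M^2=v^\dagger Mv$ for $v\in\mathbb C^3$. The matrices $P_i$ are self-adjoint for this inner product, and matrix norms always refer to it. Since $|d\ln|v|_M^2|\le|P|$, matrices at a bounded distance from each other define uniformly equivalent norms.

\subsection{Boundary conditions, existence and uniqueness}

The horizon is the rod $\rho=0$, $|z|<\kappa$, with $\kappa>0$. The singular half-axes are $\Sigma_\pm=\{\rho=0,\ \pm z\ge\kappa\}$, and $D$ is the Euclidean distance to $\Sigma=\Sigma_+\cup\Sigma_-$. We define
\begin{equation}
R_\pm=\sqrt{\rho^2+(z\mp\kappa)^2},\quad R=\frac{R_++R_-}2,\quad \cos\theta=\frac zR,\quad
\xi_\pm=R_\pm\mp z+\kappa=(R+\kappa)(1\mp\cos\theta).
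\end{equation}
Then $\rho\le D\le R$. The functions $\ln\xi_\pm$ are harmonic off $\Sigma_\pm$, and $|\nabla\ln\xi_\pm|\le2/D$. Lengths are measured in a fixed unit. For $\delta_\pm>0$ and real $s_\pm$ we put
\begin{equation}\label{W}
W=\xi_+^{\delta_+}\xi_-^{\delta_-},\qquad \psi=s_+\ln\xi_++s_-\ln\xi_- .
\end{equation}
The choice $s_\pm=\pm\sqrt{\sigma/2}$ gives the field $\sqrt{2\sigma}\ln\tan(\theta/2)$. The static neutral solution is $E=W$, $\Phi=0$, for which
\begin{equation}\label{static}
M_*=\operatorname{diag}(W^{-1},1,W),\qquad
e^{2\gamma_*}=\Big(\frac{\xi_+}{R_+}\Big)^{\delta_+^2+2s_+^2}\Big(\frac{\xi_-}{R_-}\Big)^{\delta_-^2+2s_-^2}(R+\kappa)^{2\delta_+\delta_-+4s_+s_-}.
\end{equation}
Here $f=-g_{tt}=\rho^2/W$ vanishes on the horizon and is unbounded unless $\delta_+=\delta_-=1$. In every other case the denominator $1-|\alpha|^2f$ of a nontrivial electric Harrison transformation vanishes somewhere outside the horizon. The charges must therefore be introduced in another way.

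The charge $q=q_m-iq_e$ and the angular momentum $J$ are fixed, as usual, by the values $\Phi=\pm q$ and $Y=\pm4J$ on $\Sigma_\pm$. Choose a smooth odd function $\beta(\cos\theta)$ equal to $1$ for $\cos\theta\ge\frac12$, and let $M_0$ be the map $X=W$, $\Phi=q\beta$, $Y=4J\beta$. Our boundary conditions are
\begin{equation}\label{bc}
M\ \text{is smooth on }\mathbb R^3\setminus\Sigma,\qquad \dist(M,M_0)\ \text{is bounded and tends to }0\text{ as }R\to\infty .
\end{equation}
They do not depend on the choice of $\beta$. Likewise, we require the scalar field to differ from \eqref{W} by a bounded function that tends to zero. The difference is harmonic, so it vanishes.

We use the following standard facts. The first three hold for maps into a simply connected symmetric space of nonpositive curvature.
\begin{enumerate}
\item[(i)] The Dirichlet problem for harmonic maps is solvable on smooth bounded domains \cite{harm}.
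\item[(ii)] If $M$ is harmonic, then $\Delta\dist(M,M')\ge-|\mathcal T(M')|$ weakly, where $\mathcal T$ is the tension field \cite{Wein}.
\item[(iii)] If a harmonic map sends a ball of radius $l$ into a set of bounded diameter, its $j$th covariant derivatives are $O(l^{-j})$ on the concentric ball of radius $l/2$. This is Cheng's estimate \cite{harm} followed by elliptic regularity. The map is real analytic.
\item[(iv)] A bounded subharmonic function extends subharmonically across a line in $\mathbb R^3$.
\end{enumerate}
The symbols $\lesssim$ and $\asymp$ hide constants that are uniform for bounded $(q,J)$. The exponent $\epsilon>0$ is small and may decrease from line to line.

The map $M_0$ is harmonic for $|\cos\theta|>\frac12$. Elsewhere $W\asymp R^{\delta_++\delta_-}$, so Eqs.~\eqref{ernst} and \eqref{target} give $|\mathcal T(M_0)|\lesssim R^{-2-(\delta_++\delta_-)/2}$. Exhaust $\mathbb R^3\setminus\Sigma$ by smooth bounded domains and solve the Dirichlet problem on each with data $M_0$. By (ii), $\dist(M,M_0)$ is at most the Newtonian potential of $|\mathcal T(M_0)|$, which is $O(R^{-\epsilon})$. Since $D|dM_0|\lesssim1$, fact (iii) applies on balls of radius $D/2$. A subsequence therefore converges to a solution with
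\begin{equation}\label{basic}
\dist(M,M_0)\lesssim R^{-\epsilon},\qquad D|P|+D^2|\nabla P|\lesssim1 .
\end{equation}
The distance between two solutions of \eqref{bc} is bounded, is subharmonic and tends to zero, so it vanishes by (iv). Uniqueness implies axial symmetry. Together with \eqref{basic}, it also implies that $M$ depends continuously on $(q,J)$.

Near the horizon the potentials are analytic in $(\rho^2,z)$. By \eqref{quad}, each of $\omega$, $\gamma$ and $A_t+\omega_HA_\phi$ is a constant plus $\rho^2$ times an analytic function; the subscript $H$ denotes horizon values. The fields are thus analytic in the Kruskal coordinates $\rho\exp(\pm e^{-\gamma_H}t)$, $\phi-\omega_Ht$, $z$. Moreover $g^{tt}=-X/\rho^2<0$, so $t$ is a time function for $\rho>0$.

We conclude that \emph{for all $\kappa>0$, $\delta_\pm>0$, $s_\pm$, $q$ and $J$ there is exactly one solution, up to the additive constants in \eqref{quad}. It is analytic for $\rho>0$, has no closed timelike curves there, and has a regular Killing horizon with surface gravity $e^{-\gamma_H}$.}

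\subsection{Behavior near the axis}\label{axis}

We need sharper estimates near $\Sigma_+$; those near $\Sigma_-$ follow by reflection. Introduce the $\eta$-null vectors
\begin{equation}
e_\pm=\big(|q|^2\pm4iJ,\ \pm\sqrt2\,q,\ 1\big)^T,\qquad e_0=(0,0,1)^T,\qquad e_\infty=(1,0,0)^T,
\end{equation}
and put $N_\pm=e_\pm^\dagger\eta p$. Then $|e_\pm|_M^2=|N_\pm|^2/X$, $|e_\infty|_M^2=1/X$ and $\Re N_+=X+|\Phi-q|^2$. Define
\begin{equation}
b=\ln|e_+|_M^2,\qquad u=b-\ln W,\qquad h=b-\ln X\ge0,\qquad Pe_+=db\;e_++|e_+|_M\,\Pi .
\end{equation}
The vector-valued form $\Pi$ is $M$-orthogonal to $e_+$. We work in the region $\cos\theta\ge-\frac12$. There $M$ is within $O(R^{-\epsilon})$ of the map $M_+$ given by $X=W$, $\Phi=q$, $Y=4J$, for which $u=h=0$. Hence $|u|+h\lesssim R^{-\epsilon}$.

The field equation gives $\Delta|e_+|_M^2=|Pe_+|_M^2$, and therefore
\begin{equation}\label{lapb}
\Delta u=\Delta b=|\Pi|^2\ \ge\ \tfrac14\big(|P|^2-2|\nabla b|^2\big)\ \ge\ 0 .
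\end{equation}
For $e_\infty$ in place of $e_+$, the inequalities follow from \eqref{target} and $-\Delta\ln X=|\tau|^2/X^2+2|\nabla\Phi|^2/X$. They hold for $e_+$ because $SU(2,1)$ acts transitively on null lines.

On the target, the gradients of $b$ and $-\ln X$ both have length $1/\sqrt2$. The cosine of the angle between them is $-X\partial_Xb=1-2\lambda$, where $\lambda=X\Re N_+/|N_+|^2$ lies between $e^{-h}$ and $e^{-h/2}$. Adding \eqref{lapb} for $e_+$ and $e_\infty$, and using that $h$ is bounded, we obtain
\begin{equation}
\Delta h\ge|\Pi|^2,\qquad 4\Delta h\ge\big(1-|1-2\lambda|\big)|P|^2\gtrsim h|P|^2 .
\end{equation}
Let $G=h^2(C_0+e^u)$ with $C_0=4\sup e^u$. Completing the square in $\nabla h$ gives
\begin{equation}
\Delta G\ \ge\ 2(C_0+e^u)\,h\Delta h+\tfrac12h^2e^u|\nabla u|^2\ \ge\ \epsilon^2|\nabla\ln W|^2\,G,
\end{equation}
where the last step uses $\nabla\ln W=\nabla b-\nabla u$. The functions $W^{\pm\epsilon}$ solve the corresponding equation. For a large constant $C$ and any $C'>0$, the function $G-CW^\epsilon-C'W^{-\epsilon}$ is negative on $\cos\theta=-\frac12$ and near $\Sigma_+$, and its upper limit at infinity is nonpositive. The maximum principle gives $G\le CW^\epsilon$. Now $W\lesssim D^{\delta_+}R^{\delta_-}$ and $h\lesssim R^{-\epsilon}$, so a weighted geometric mean of the two bounds on $h$ yields $h\lesssim(D/R^2)^\epsilon$.

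Since $|\Pi|^2\le\Delta h$, the mean of $D^2|\Pi|^2$ over a ball whose radius is a small multiple of $D$ is $O((D/R^2)^\epsilon)$. By \eqref{basic}, $D|\Pi|$ is uniformly Lipschitz on this scale. Hence $D|\Pi|\lesssim(D/R^2)^\epsilon$ for $\cos\theta\ge-\frac14$, with a smaller $\epsilon$. The equation $\Delta u=|\Pi|^2$ holds across $\Sigma_+$ because $u$ is bounded. Green's formula on a ball whose radius is a small multiple of $R$ then gives
\begin{equation}\label{decay}
|\nabla u|+|\Pi|\lesssim D^{\epsilon-1}R^{-2\epsilon}\qquad(z\ge0).
\end{equation}

Next, $P_z$ is bounded near every interior point of $\Sigma_+$. Indeed, for small $l>0$ the function $\dist(M(\rho,z+l),M(\rho,z))/l$ is subharmonic near such a point by (ii) and (iv). Its integral over a fixed ball is bounded independently of $l$, because $|P|\lesssim1/\rho$. The mean value inequality proves the claim.

These estimates control $\nu=\gamma-\gamma_*$. The form $Q_{ij}=\tr P_iP_j-2b_ib_j$ is nonnegative, has trace at most $4|\Pi|^2$, and satisfies $Q_{zz}\le|P_z|^2$. Eq.~\eqref{quad} gives $|\nabla\nu|\lesssim|\nabla u|+|\Pi|$. By \eqref{decay}, $u$ and $\nu$ extend continuously to $\Sigma_+$, including the pole. By \eqref{decay} and its reflection, $\nu$ has a uniform limit at infinity. We fix the constant in $\gamma$ by making this limit zero. Near the interior of $\Sigma_+$,
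\begin{equation}
\nu_z-\delta_+u_z=\big(\tfrac12\rho\,\partial_\rho\ln W-\delta_+\big)u_z+\tfrac12\rho\,u_\rho b_z+\tfrac14\rho\,Q_{\rho z}=O(\rho^\epsilon).
\end{equation}
Thus $\nu-\delta_+u$ is constant on $\Sigma_+$, and the constant is zero. Since $\nu$ is constant on the horizon, we arrive at
\begin{equation}\label{nuH}
\nu_H=\delta_+\,u(0,\kappa).
\end{equation}

\section{Exact Ernst potentials via Wiener--Hopf factorization}\label{WH}

On the horizon $W$ is the restriction to $w=z$ of
\begin{equation}
W(w)=W_+(w)W_-(w),\qquad W_\pm(w)=[2(\kappa\mp w)]^{\delta_\pm},
\end{equation}
with principal branches. We first continue the vectors
\begin{equation}
F_\pm(w)=\frac{M(0,w)\,e_\pm}{W_\pm(w)},\qquad -\kappa<w<\kappa,
\end{equation}
to complex $w$, and then determine them from their analytic properties.

\subsection{The linear system along a singular axis}

We use the linear system \cite{lin} in the form
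\begin{equation}\label{lax}
d\chi=U\chi,\qquad U=\frac{(z-w-r_w)P-\rho*\!P}{2r_w},\qquad r_w^2=(z-w)^2+\rho^2 .
\end{equation}
To check its integrability, let $\zeta=z+i\rho$. Then $U=a_1P_\zeta d\zeta+a_2P_{\bar\zeta}d\bar\zeta$, with $2a_1+1=(2a_2+1)^{-1}=(\bar\zeta-w)/r_w$. These coefficients satisfy $2a_1a_2=-(a_1+a_2)$ and $\partial_{\bar\zeta}a_1=\partial_\zeta a_2=(a_2-a_1)/(4i\rho)$. Hence $dU=U\wedge U$ follows from $dP=-P\wedge P$ and $d(\rho*\!P)=0$.

We also have $d(M\chi)=M(U+P)\chi$. For $\rho\ll|z-w|$, Eq.~\eqref{basic} gives
\begin{equation}\label{small}
|U|\lesssim\frac{\rho|P|}{|z-w|}\lesssim\frac1{|z-w|}\quad\text{if } r_w\approx z-w,
\end{equation}
and the same bound holds for $U+P$ if $r_w\approx w-z$.

Fix $z_0\in(-\kappa,\kappa)$, $L>\kappa$ and $k>0$, and consider a path with three straight legs. The first starts at the point of the line $z=L$ where $\xi_+$ has a small value $\xi_0$, and follows this line to $\rho=L$. The second follows $\rho=L$ to $z=z_0-kL$. The third follows $z=z_0-k\rho$ to the horizon point $(0,z_0)$. For $w$ in the connected domain
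\[
\mathcal D=\{\,z_0-k|\Im w|<\Re w<L,\quad|\Im w|<L\,\},
\]
$r_w$ has no zero on the path. We take the branch that starts near $L-w$. It ends at $w-z_0$, as is clear for real $w$. Solve \eqref{lax} with initial value $e_+$, and let $H(w)$ be the final value of $M\chi$. This function is holomorphic in $\mathcal D$.

\paragraph{The limit for real $w$}
Let $z_0<w<\kappa$. By integrability we may replace the path by one that follows the parabola $\xi_+=\xi_0$ to the horizon and then runs along the horizon. The point $(0,w)$ contributes nothing, since $U$ is bounded near it.

On the parabola, $\rho*\!d\ln\xi_+=d(\xi_++2z)=2\,dz$. By \eqref{decay},
\[
Ue_+=-\frac{\delta_+\,dz}{z-w}\,e_++o(1)\,|e_+|_M
\]
per unit length, uniformly as $\xi_0\to0$. Along the parabola $U$ is bounded and $M$ stays in a set of bounded diameter. Gronwall's inequality shows that $\chi$ reaches the horizon with the value $[(L-w)/(\kappa-w)]^{\delta_+}e_+$, up to an error whose $M$-norm is $o(|e_+|_M)=o(W^{1/2})$. Comparison with $M_+$ shows that $|v|_M\gtrsim W^{1/2}|v|$ there, so the error tends to zero in $\mathbb C^3$.

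On the horizon, $\chi$ is constant for $z>w$ and $M\chi$ is constant for $z<w$. Therefore
\begin{equation}\label{Hlim}
H(w)\longrightarrow[2(L-w)]^{\delta_+}F_+(w)\qquad(\xi_0\to0).
\end{equation}

\paragraph{A uniform bound for complex $w$}
Set $\|\chi\|=W^{-1/2}|\chi|_M$ on the first two legs and $\|\chi\|=L^{-\delta_+-\delta_-}W^{1/2}|\chi|_M$ on the third. We compare \eqref{lax} with the \emph{free} transport, which keeps $\chi$ constant on the first two legs and $M\chi$ constant on the third. Between any point and any later point, free transport increases $\|\chi\|$ by at most a fixed factor:
\begin{itemize}
\item On the first leg, $M$ is at a bounded distance from $M_+$ and $W$ increases. For fixed $v$, $W^{-1}|v|_{M_+}^2$ is a combination of $W^{-2}$, $W^{-1}$ and $1$ with constant nonnegative coefficients.
\item On the second leg, $W\asymp L^{\delta_++\delta_-}$ and $M$ moves a bounded distance.
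\item On the third leg, $M$ is at a bounded distance from $M_*$, and $W\asymp(1+\rho)^{\delta_++\delta_-}$ with $\rho$ decreasing. The covector $M\chi$ is measured with $WM_*^{-1}=\operatorname{diag}(W^2,W,1)$.
\end{itemize}
The true transport differs from the free one by the term $U$ on the first two legs and $U+P$ on the third. By \eqref{small}, this term is bounded independently of $\xi_0$ for $w$ in compact subsets of $\mathcal D$. Gronwall's inequality then bounds the true transport as well. By Vitali's theorem, \eqref{Hlim} continues $F_+$ to $\mathcal D$. These domains exhaust $\mathbb C\setminus(-\infty,-\kappa]$. Since the bounds are uniform in $(q,J)$, the continuation depends continuously on $(q,J)$, again by Vitali's theorem.

\paragraph{Large $w$}
Let $w\to\infty$ in a sector $|\arg w|\le\vartheta_0<\pi$. Choose $z_0=0$, $L=2|w|$, and a fixed $k$ so large that $w$ and $\bar w$ stay at distance $\gtrsim L$ from the path in the $\zeta$ plane. The perturbing term is then $O(1/L)$ on the whole path, so the bounds above are uniform in $w$. In particular, using free transport on the two end pieces $\rho<\mu L$ changes the result by $O(\mu)$ in the norm $\|\cdot\|$.

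Fix $\mu$. Near the rest of the path $\dist(M,M_*)\to0$, and so $L|P-P_*|\to0$ by (iii). At its starting point $\|e_+-e_0\|\to0$. Thus $H$ differs from the same quantity for the solution $M_*$ by $[O(\mu)+o(1)]L^{\delta_++\delta_-}$, uniformly in $\xi_0$. For $M_*$ we have $e_+=e_0$ and $F_+=W_-e_0$. We let $\xi_0\to0$, then $w\to\infty$, and finally $\mu\to0$. With the reflected argument for $F_-$, the result is
\begin{equation}\label{analytic}
\begin{aligned}
&F_+\ \text{is holomorphic off }(-\infty,-\kappa],&&F_+/W_-\to e_0\quad\text{for }|\arg w|\le\vartheta_0,\\
&F_-\ \text{is holomorphic off }[\kappa,\infty),&&F_-/W_+\to e_0\quad\text{for }|\arg(-w)|\le\vartheta_0 .
\end{aligned}
\end{equation}
The limits are uniform for bounded $(q,J)$.

\subsection{The factorization}

Since $M$ is Hermitian, on the horizon we have
\[
\frac{e_-^\dagger Me_+}{W}=\frac{e_-^\dagger F_+(w)}{W_-(w)}=\frac{\overline{e_+^\dagger F_-(\bar w)}}{W_+(w)} .
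\]
By \eqref{analytic}, the last two expressions define an entire function that tends to $1$. Liouville's theorem and \eqref{M} give
\begin{equation}\label{key}
N_-\bar N_+=X\,(W+Z),\qquad Z:=e_-^\dagger\eta\,e_+=4|q|^2+8iJ .
\end{equation}

Suppose first that $q\ne0$. The linear form $\ell(v)=v_1-2\sqrt2\,i(J/q)v_2-|q|^2v_3$ vanishes on $e_\pm$ and equals $1$ on $e_\infty$. With $N_\pm(v)=e_\pm^\dagger\eta v$, we have
\begin{equation}\label{form}
v^\dagger\eta v=2\Re\frac{N_-(v)\overline{N_+(v)}-|\ell(v)|^2}{Z}.
\end{equation}
Indeed, the first term is the squared $\eta$-norm of the projection of $v$ onto the span of $e_\pm$. The remainder is a multiple of $|\ell(v)|^2$, which is fixed by taking $v=e_\infty$. For $v=p$, Eqs.~\eqref{key} and \eqref{form} give $|\ell(p)|^2=XW$ on the horizon.

Now define
\begin{equation}
K_+(w)=\frac{\ell(\eta F_+(w))}{W_-(w)},\qquad K_-(w)=\frac{\overline{\ell(\eta F_-(\bar w))}}{W_+(w)} .
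\end{equation}
These functions are holomorphic in the domains of \eqref{analytic} and tend to $1$ in the corresponding sectors. Since $\eta Me_\pm=p\bar N_\pm/X-e_\pm$, their horizon values are
\begin{equation}\label{ratios}
\bar K_+=\frac{N_+}{\ell(p)},\qquad K_-=\frac{N_-}{\ell(p)} .
\end{equation}
Eq.~\eqref{key} becomes the Wiener--Hopf equation
\begin{equation}\label{wh}
K_+(w)\,K_-(w)=1+\frac{Z}{W(w)} .
\end{equation}

The right side can have zeros, and we must decide to which factor they belong. In the upper half-plane $\Im(\ln W)'<0$, so $\Im\ln W$ decreases strictly from $\pi\delta_-$ to $-\pi\delta_+$ along each horizontal line. Its zeros there, together with their mirror images, form a smooth curve $\Gamma$. This curve crosses the real axis at the maximum of $W$ on $(-\kappa,\kappa)$, and its asymptotic directions are $\arg w=\pm\pi\delta_+/(\delta_++\delta_-)$. We orient $\Gamma$ upward and call $\Omega_\pm$ the side that contains $\pm\kappa$.

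On $\Gamma$ we have $W>0$ and $\Re(1+Z/W)\ge1$, so neither factor vanishes there. Replace $(q,J)$ by $(xq,x^2J)$ with $0\le x\le1$. The form $\ell$ and the functions $K_\pm$ depend continuously on $x$, and $K_\pm\equiv1$ at $x=0$. No zero can enter $\Omega_\pm$ through $\Gamma$ or from infinity. By the argument principle, $K_\pm$ has no zero in $\Omega_\pm$.

Thus $\ln K_\pm$ is holomorphic in $\Omega_\pm$ and vanishes at infinity. The sum of the two logarithms on $\Gamma$ is the principal logarithm of $1+Z/W$. Cauchy's formula on the two sides gives
\begin{equation}\label{K}
K_\pm(w)=\exp\left[\mp\frac1{2\pi i}\int_\Gamma\ln\Big(1+\frac{Z}{W(v)}\Big)\frac{dv}{v-w}\right],\qquad w\in\Omega_\pm .
\end{equation}
Each factor is continued across $\Gamma$ by \eqref{wh}.

The forms $N_+,N_-,\ell$ are linear coordinates on $\mathbb C^3$. Hence \eqref{ratios} says that $p$ is proportional to $e_\infty+\alpha_+e_++\alpha_-e_-$, where
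\begin{equation}
\alpha_+=\frac{K_-(z)-1}{Z},\qquad \alpha_-=\frac{\overline{K_+(z)}-1}{\bar Z}.
\end{equation}
We have arrived at the main result. \emph{For all $\kappa>0$, $\delta_\pm>0$ and $(q,J)\ne(0,0)$, the solution of \eqref{ernst} and \eqref{bc} has the horizon values}
\begin{equation}\label{main}
\boxed{\;E=|q|^2+\frac{1+4iJ(\alpha_+-\alpha_-)}{\alpha_++\alpha_-},\qquad
\Phi=q\,\frac{\alpha_+-\alpha_-}{\alpha_++\alpha_-},\qquad
X=\frac1{W\,|\alpha_++\alpha_-|^2}.\;}
\end{equation}
The case $q=0$, $J\neq0$ follows by continuity. Eq.~\eqref{ratios} also gives $e^u=|K_+|^2$ on the horizon.

These values determine the whole exterior. The equation $\partial_\rho(\rho P_\rho)=-\rho\,\partial_zP_z$ yields the Taylor coefficients of $M$ in $\rho^2$ one after another, beginning with $M=M_H-\frac14\rho^2M_H(M_H^{-1}M_H')'+\cdots$. By Sec.~\ref{bvp}, the series converges near the horizon and continues analytically to all $\rho>0$.

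\subsection{Special cases}

For $\delta_+=\delta_-=\delta$, the curve $\Gamma$ is the imaginary axis, $K_-(w)=K_+(-w)$, and
\begin{equation}\label{Ksym}
\ln K_+(w)=\frac w\pi\int_0^\infty\ln\Big(1+\frac{Z}{[4(\kappa^2+y^2)]^{\delta}}\Big)\frac{dy}{w^2+y^2},\qquad\Re w>0 .
\end{equation}
Two elementary cases provide independent checks. Both use the integral $\frac w\pi\int_0^\infty\ln(l^2+y^2)\,dy/(w^2+y^2)=\ln(l+w)$, valid for $\Re l>0$.

For $\delta=1$, write $J=ma$ and $\kappa^2=m^2-a^2-|q|^2$ with $m>0$. Then $Z=4[(m+ia)^2-\kappa^2]$ and $K_+=(w+m+ia)/(w+\kappa)$. With $r_H=m+\kappa$, Eq.~\eqref{main} gives
\[
X=\frac{(r_H^2+a^2)^2\sin^2\theta}{r_H^2+a^2\cos^2\theta},
\]
which is the Kerr--Newman value. With $s_+=-s_-$ this is the rotating black hole with a $\theta$-dependent scalar field of \cite{BCCH}.

For $\delta=\frac12$ and $q=0$, substitution shows that $E=(R+m)\sin\theta+4iJ\cos\theta$, with $m^2=\kappa^2+16J^2$, solves \eqref{ernst} and \eqref{bc}. On the horizon it has $e^u=(m+z)/(\kappa+z)$. This agrees with $|K_+|^2$ as computed from \eqref{Ksym}.

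\section{A charged Taub--NUT metric with arbitrary axis exponents}\label{NUT}

We add the NUT parameter to the static members by an Ehlers transformation, as was done for $\delta_\pm=1$ in \cite{TMS}. Let $J=0$ and $q=-iq_e$; a magnetic charge can be restored afterwards by a duality rotation. The isometry $(E,\Phi)\mapsto(\bar E,-\bar\Phi)$ preserves \eqref{bc}. By uniqueness $Y=A_\phi=0$, and we may take $\omega=0$. The Ernst potentials of $\partial_t$ are then the real functions $\mathcal E=\rho^2/X-A_t^2$ and $A_t$.

The Ehlers transformation divides both potentials by $1+ic\mathcal E$, where $c$ is real, and leaves $\psi$ unchanged \cite{Astorino,TMS}. The new metric is
\begin{equation}\label{nut}
ds^2=-\frac{\rho^2}{BX}\,(dt-\varpi\,d\phi)^2+B\Big[X\,d\phi^2+\frac{e^{2\gamma}}{X}(d\rho^2+dz^2)\Big],\qquad B=1+c^2\mathcal E^2,
\end{equation}
where
\begin{equation}\label{varpi}
d\varpi=2c\,\frac X\rho*\!d\mathcal E=2c\,\big(2\,dz-\rho*\!d\ln X-2A_t\,d\Im\Phi\big).
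\end{equation}
Since $B\ge1$, the metric is analytic for $\rho>0$ for every $c$. Near the horizon, $\mathcal E$, $A_t$ and $\varpi$ are analytic in $(\rho^2,z)$, and the first two are constant on it. The Kruskal construction of Sec.~\ref{bvp} therefore applies, with surface gravity $e^{-\gamma_H}/B_H$. Integrating \eqref{varpi} from pole to pole gives the NUT charge of the horizon,
\begin{equation}
n=-\tfrac14\big[\varpi(0,\kappa)-\varpi(0,-\kappa)\big]=-2c\,\big(\kappa+q_eA_t|_H\big).
\end{equation}

For $\delta_\pm=1$, put $r=R+m$ and $A_t=q_e/r$. Then $X=r^2\sin^2\theta$, $\mathcal E=1-2m/r$ and $\varpi=4cm\cos\theta$. If we also take $s_\pm=\pm\sqrt{\sigma/2}$ and add the constant $\sigma\ln\kappa$ to $\gamma$, Eq.~\eqref{nut} becomes the charged Taub--NUT-scalar metric of \cite{TMS}. Its single axis parameter $\sigma$ has been replaced by the four parameters $\delta_\pm$ and $s_\pm$.

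\subsection{Curvature singularities}

Outside the horizon, the metrics \eqref{metric} and \eqref{nut} can be singular only on $\Sigma$ or at infinity. By Sec.~\ref{axis}, $X/W=e^{u-h}$ and $e^{\gamma-\gamma_*}$ have positive continuous limits on $\Sigma_+$. Near an interior point of a half-axis with parameters $(\delta,s)$, the coefficients of \eqref{metric} therefore satisfy
\begin{equation}\label{kasner}
X\asymp\rho^{2\delta},\qquad \frac{\rho^2}{X}\asymp\rho^{2-2\delta},\qquad \frac{e^{2\gamma}}X\asymp\rho^{2(\delta^2-\delta+2s^2)} .
\end{equation}
For $s\ne0$, its Ricci scalar is
\begin{equation}
\mathcal R=Xe^{-2\gamma}|\nabla\psi|^2\asymp\rho^{-2(\delta^2-\delta+1+2s^2)},
\end{equation}
so the half-axis is a curvature singularity, as in \cite{Maz,TMS}. The exponents of the $t$ and $z$ directions in \eqref{kasner} are equal exactly when $\delta^2+2s^2=1$. These are the exponents of a string that is invariant under boosts along its length. For $s\ne0$ they cannot occur when $\delta=1$.

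\section{Horizon area and the extremal limit}\label{thermo}

We return to the metric \eqref{metric}, with the normalization $\gamma-\gamma_*\to0$. The leading behavior of $X$ and $\gamma$ at infinity is then independent of $\kappa$, $q$ and $J$. A section of the horizon has the metric $X\,d\phi^2+e^{2\gamma_H}dz^2/X$. Its area is $A_H=4\pi\kappa e^{\gamma_H}$, and the temperature is $T=2\kappa/A_H$. Eqs.~\eqref{static} and \eqref{nuH}, with $e^u=|K_+|^2$, give
\begin{equation}\label{area}
\boxed{\;A_H=4\pi\kappa\;2^{(\delta_+^2+\delta_-^2)/2+s_+^2+s_-^2}\,(2\kappa)^{\delta_+\delta_-+2s_+s_-}\,|K_+(\kappa)|^{2\delta_+}.\;}
\end{equation}
The other half-axis gives the same formula with $|K_-(-\kappa)|^{2\delta_-}$ as the last factor, which is a further check. Indeed, by \eqref{K},
\[
\delta_+\ln K_+(\kappa)-\delta_-\ln K_-(-\kappa)=-\frac1{2\pi i}\int_\Gamma\ln\Big(1+\frac ZW\Big)\frac{dW}{W}=0,
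\]
because along $\Gamma$ the real function $W$ comes from infinity and returns there.

Now take $\delta_\pm=\delta$ and $\psi=\sqrt{2\sigma}\ln\tan(\theta/2)$. The substitution $y=\kappa\tan\vartheta$ in \eqref{Ksym} leads to
\begin{equation}\label{eos}
A_H=4\pi\,\kappa^{1-\sigma-\delta^2}\exp\left[\frac{2\delta}\pi\int_0^{\pi/2}\ln\big|(2\kappa)^{2\delta}+Z\cos^{2\delta}\vartheta\big|\,d\vartheta\right].
\end{equation}
For $\delta=1$ and $\sigma=0$ this is the Kerr--Newman area $4\pi(r_H^2+a^2)$.

Let $\kappa\to0$ with $Z\ne0$ fixed. The exponential tends to $4^{-\delta^2}|Z|^\delta$. \emph{The area therefore has a finite nonzero limit if and only if}
\begin{equation}
\delta^2+\sigma=1 .
\end{equation}
For the known metrics, with $\delta=1$ and $\sigma>0$, the area diverges when the geometry at infinity is held fixed. For every $0<\sigma<1$, the choice $\delta=\sqrt{1-\sigma}$ removes this divergence and gives $T\to0$.

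With this choice, \eqref{eos} increases strictly and without bound as $\kappa$ grows, because $\Re Z\ge0$. A black hole of this class with given $A_H$, $q$ and $J$ therefore exists, and is unique, exactly when
\begin{equation}\label{bound}
A_H>4^{\sigma+\delta}\,\pi\,\big(|q|^4+4J^2\big)^{\delta/2}.
\end{equation}
At $\sigma=0$ this reduces to the Kerr--Newman bound $A_H>4\pi\sqrt{|q|^4+4J^2}$.

The horizon geometry also has a limit. In \eqref{Ksym}, rescale $y$ by $\kappa$ and write $\ln(1+Z/W)=\ln(Z/W)+\ln(1+W/Z)$. The second term tends to zero by dominated convergence. Hence $K_\pm W_\mp\to Z^{1/2}$ at fixed $\theta$, and \eqref{main} gives
\begin{equation}
X\longrightarrow\frac{|Z|}{\tan^{2\delta}(\theta/2)+\cot^{2\delta}(\theta/2)+2\cos(\arg Z)} .
\end{equation}
The scalar field keeps its $\theta$-dependence in this limit.

\section{Conclusion}\label{concl}

We determined all black holes of Einstein--Maxwell-scalar theory that obey the boundary conditions of Sec.~\ref{bvp}. They have arbitrary angular momentum and electromagnetic charges, and each half-axis carries its own positive exponent and scalar charge. Their horizon potentials and area are given exactly by Eqs.~\eqref{K}, \eqref{main} and \eqref{area}. The static members lead to the charged Taub--NUT-scalar metrics \eqref{nut}, which contain those of \cite{TMS}. The freedom in the exponent allows a black hole with a $\theta$-dependent scalar field to approach zero temperature at finite area.

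Three questions remain open. Away from the horizon, the general metric is given by a convergent series and its continuation, and we have no elementary expression for it. For $J\ne0$ the Ehlers transformation still produces exact solutions, but we have not excluded zeros of $1+ic\mathcal E$ for general exponents. Finally, we obtained the limit $\kappa\to0$ of the horizon geometry but did not examine whether a limiting spacetime extends smoothly through a degenerate horizon.

\end{document}
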